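\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}

\title{Short proofs on real typical ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi, Blekherman and Ottaviani proved that the typical ranks with respect
to a real projective variety are consecutive integers. We prove this in a few
lines, by translating one finite chain of points off a hypersurface. We also
recover their results on forms of low degree, taking all upper bounds from the
fact that a tangent line is a limit of secant lines. Two bounds improve: the
typical ranks of ternary quartics are exactly $6$ and $7$, and those of ternary
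quintics are at most $10$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N_\RR$ be a real projective variety, and let
$\hat X\subset\RR^{N+1}$ be the cone over its real points. As usual we require
that $\hat X$ span $\RR^{N+1}$. The \emph{rank} $\rk(p)$ of a vector $p$ is the
least number of elements of $\hat X$ with sum $p$. An integer is a
\emph{typical rank} if it is the rank of every vector in some nonempty
Euclidean open set. Since rank is invariant under nonzero scaling, it does not
matter whether this set is taken in $\RR^{N+1}$ or in $\PP^N_\RR$. For the
Veronese variety, $\rk(f)$ is the least number of real multiples of $d$-th
powers of real linear forms that add up to the form $f\in S^d\RR^n$.

A real variety may have several typical ranks. That they leave no gaps was shown
for tensors of order three by Friedland \cite[Theorem 7.1]{Fr}, and for binary
forms by Blekherman \cite{B}, following a conjecture of Comon and Ottaviani
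\cite{CO}. The general statement is the main theorem of Bernardi, Blekherman and
Ottaviani.

\begin{theorem}[{\cite[Theorem 1.1]{BBO}}]\label{thm:typical}
If $a\le r\le b$ are integers and $a,b$ are typical ranks with respect to $X$,
then $r$ is a typical rank.
\end{theorem}

The proof in \cite{BBO} begins with a lemma comparing the interior of the
closure and the closure of the interior of a semialgebraic set. It then shows,
by a limit argument and an induction, that a gap would produce a closed set
stable under all translations. The same argument is used for subranks in
\cite[\S3]{BDE}, and the analogue for matrix completion is proved in
\cite[\S2]{BBS} by a dimension argument and an induction on the rank. We keep
the two basic observations of \cite{BBO}: rank is a semialgebraic function, and
adding an element of $\hat X$ changes it by at most one. The rest is replaced by
a single choice of a point at which a polynomial does not vanish. This gives
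directly a point of each intermediate typical rank.

The second theorem of \cite{BBO} concerns forms of low degree. We prove it in
the following sharper form.

\begin{theorem}\label{thm:forms}\leavevmode
\begin{enumerate}
\item The only typical rank in $S^3\RR^3$ is $4$.
\item The typical ranks in $S^3\RR^4$ are $5$ and $6$.
\item The typical ranks in $S^4\RR^3$ are $6$ and $7$.
\item The typical ranks in $S^5\RR^3$ include $7$ and $8$, and lie between $7$
and $10$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{BBO} the upper bounds in (3) and (4) are $8$ and $13$, and
the quartic case is left as an open problem; see also \cite{MMSV}. We have not
found the bounds $7$ and $10$ in the literature. Our upper bounds come from
completing powers and passing to a limit. They need neither the Hesse normal
form, nor the typical ranks of binary forms, nor a division into cases by the
number of real summands. The existence of a second typical rank in (2)--(4) is
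shown by the methods of \cite{BBO}, with full proofs given here. Products of
derivatives that annihilate a form are a known tool, used over $\CC$ by
De Paris \cite{DeP1,DeP2} to bound maximal ranks.

Section \ref{sec:typical} contains the whole proof of Theorem
\ref{thm:typical}. Sections \ref{sec:cubics}, \ref{sec:quartics} and
\ref{sec:quintics} treat cubics, quartics and quintics.

\section{Typical Ranks}\label{sec:typical}

Rank takes at most the values $0,\dots,N+1$. By the Tarski--Seidenberg theorem
(projections of semialgebraic sets are semialgebraic,
\cite[Theorem 2.2.1]{BCR}), it is determined by the signs of finitely many
nonzero polynomials. Let $P$ be their product. These signs are constant near any
point where $P$ does not vanish, so
\begin{equation}\label{eq:P}
P(p)\neq0\quad\Longrightarrow\quad \rk(p)\text{ is typical.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
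Take $p$ and $q$ near which the rank is constantly $a$ and $b$, respectively.
Write $q-p=x_1+\dots+x_m$ with $x_i\in\hat X$, and put $p_i=p+x_1+\dots+x_i$.
The polynomial $\prod_{i=0}^mP(p_i+v)$ in $v$ is nonzero, so there are
arbitrarily small $v$ at which it does not vanish. For such a $v$ the integers
\[
a=\rk(p_0+v),\quad \rk(p_1+v),\quad\dots,\quad \rk(p_m+v)=b
\]
are all typical, by \eqref{eq:P}. Neighbouring terms differ by at most one,
because the corresponding vectors differ by an element of $\hat X$. Hence $r$ is
one of them.
\end{proof}

\begin{remark}
The proof applies to any semialgebraic integer-valued function that changes by
at most one along each line parallel to a vector of a fixed spanning set. It
therefore also gives the results on subrank and completion rank in
\cite{BDE,BBS}.
\end{remark}

\section{Ternary and quaternary cubics}\label{sec:cubics}

We first fix some tools for all four parts of Theorem \ref{thm:forms}. Two
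classical results over $\CC$ are used, as they are in \cite{BBO}.
\begin{itemize}
\item[(A)] In the four cases of Theorem \ref{thm:forms}, a general complex form
has complex rank $4,5,6,7$ respectively \cite{AH}. This number is also the
smallest real typical rank \cite[Theorem 2]{BT}.
\item[(B)] The five cubes adding up to a general complex quaternary cubic are
unique up to order (Sylvester). So are the seven fifth powers adding up to a
general complex ternary quintic (Hilbert). See \cite{OO} for both.
\end{itemize}

From now on forms are real unless stated otherwise, and a \emph{power} is a real
multiple of the $d$-th power of a linear form. Let $B_r$ be the Euclidean
closure of the set of forms of rank at most $r$. If $B_r$ is the whole space,
then no typical rank exceeds $r$. Clearly $B_r+B_s\subseteq B_{r+s}$, and for
linear forms $\ell,m$ we have
\begin{equation}\label{eq:tangent}
\ell^{d-1}m=\lim_{\varepsilon\to0}
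\frac{(\ell+\varepsilon m)^d-\ell^d}{d\varepsilon}\in B_2 .
\end{equation}
Since $B_r$ is closed, we may perturb a form when proving that it lies in $B_r$.
We write $\partial_u$ for the derivative in the direction $u$.

\begin{lemma}\label{lem:plane}
Let $f$ be a ternary form of degree $d$, and let $u_1,\dots,u_k$, with $k\le d$,
be nonzero vectors in the plane $z=0$. If
$\partial_{u_1}\cdots\partial_{u_k}f=0$, then $f$ is a limit of forms of the
type
\[
(\text{a sum of $k$ powers})+z^2h .
\]
\end{lemma}

\begin{proof}
The operator $D=\partial_{u_1}\cdots\partial_{u_k}$ maps forms of degree $d$
onto forms of degree $d-k$, so its kernel varies continuously with the $u_i$. We
may thus assume that no two $u_i$ are proportional. Let $\ell_i(x,y)$ be a
nonzero linear form vanishing at $u_i$. On binary forms of degree $e\ge k-1$ the
kernel of $D$ has dimension $k$, again by surjectivity, so
$\ell_1^e,\dots,\ell_k^e$ is a basis of it. As $D$ commutes with multiplication
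by $z$, we get
\[
f\equiv\sum_i a_i\ell_i^d+z\sum_i b_i\ell_i^{d-1}\pmod{z^2}.
\]
Perturb so that all $a_i\ne0$. Then
$f\equiv\sum_i a_i\bigl(\ell_i+\frac{b_i}{da_i}z\bigr)^d \pmod{z^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}(1)]
As in the classical construction of De Paolis (see \cite{Ba}), we start from a
singular polar conic of the cubic $f$. The determinant of the quadratic form
$\partial_uf$ is a cubic form in $u$, so it has a real zero $u\ne0$. Thus
$\partial_v\partial_uf=0$ for some $v\ne0$. Choose coordinates with $u,v$ in the
plane $z=0$. By Lemma \ref{lem:plane} and \eqref{eq:tangent}, $f\in B_{2+2}$.
Now apply (A).
\end{proof}

The next lemma records what (B) says over $\RR$. The use of conjugation is taken
from \cite{BBO}.

\begin{lemma}\label{lem:conj}
Let $(n,d,r)$ be $(4,3,5)$ or $(3,5,7)$. Then $r+1$ is a typical rank in
$S^d\RR^n$. Moreover, a general form in $S^d\RR^n$ is the sum of one power and
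$(r-1)/2$ forms, each of which is a polynomial in two linear forms.
\end{lemma}

\begin{proof}
The polynomial map
\[
(a,b,\ell_3,\dots,\ell_r)\longmapsto
(a+ib)^d+(a-ib)^d+\ell_3^d+\dots+\ell_r^d
\]
on $r$-tuples of linear forms has real coefficients and is dominant over $\CC$.
Hence it is a submersion at some real point with $a,b$ independent. So all forms
in some nonempty open subset of $S^d\RR^n$ have an $r$-term decomposition with a
nonreal summand. By (A) and (B), a general such form has real rank greater than
$r$, and this rank is typical by \eqref{eq:P}. Since $r$ is typical, Theorem
\ref{thm:typical} shows that $r+1$ is typical.

By (B), conjugation permutes the $r$ summands of a general real form. As $r$ is
odd, one summand is real, and the others can be grouped into pairs that are
either real or conjugate. The sum of each pair is a real polynomial in two real
linear forms.
\end{proof}

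\begin{proof}[Proof of Theorem \ref{thm:forms}(2)]
By (A) and Lemma \ref{lem:conj}, it remains to show that
$f=\ell^3+g(x,s)+h(y,t)$ lies in $B_6$, where $\ell,x,s,y,t$ are linear forms.
After a perturbation, $x,s,y,t$ are a basis, and $\ell$ has nonzero components
in $\langle x,s\rangle$ and $\langle y,t\rangle$. Changing the bases of these
two planes, we may assume that $\ell=x+y$. Perturb $g$ and $h$ so that the
coefficients of $s^3$ and $t^3$ are nonzero. Completing the cube shows that $g$
is a power modulo $x^2$, and $h$ is a power modulo $y^2$. Finally,
$\ell^3=x^2(x+3y)+y^2(y+3x)$. Therefore
\[
f=(\text{a sum of two powers})+x^2m_1+y^2m_2
\]
with $m_1,m_2$ linear, and $f\in B_{2+2+2}$ by \eqref{eq:tangent}.
\end{proof}

\section{Ternary Quartics}\label{sec:quartics}

\subsection{Rank seven is typical}

We count the signs in a decomposition. The example is a variant of one in
\cite[\S4]{BBO}, where the negative signs are counted by a result of Reznick
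\cite{Rez}.

\begin{prop}\label{prop:seven}
Every quartic near $f_0=12(x^2y^2+x^2z^2+y^2z^2)-x^4-y^4+9z^4$ has rank at least
$7$.
\end{prop}

\begin{proof}
For the operator $q=\alpha(\partial_x^2+\partial_y^2)+\beta\partial_z^2
+\gamma_1\partial_x\partial_y+\gamma_2\partial_x\partial_z
+\gamma_3\partial_y\partial_z$ and the vector $v=(a,b,0)$ we have
\begin{align*}
\tfrac1{24}\,q^2f_0&=2(\alpha+2\beta)^2+\beta^2
+2(\gamma_1^2+\gamma_2^2+\gamma_3^2),\\
\tfrac1{12}\,\partial_v^2f_0\big|_{z=0}&=(2b^2-a^2)x^2+8ab\,xy+(2a^2-b^2)y^2 .
\end{align*}
The first expression is positive definite in five variables. The second has
determinant $-2a^4-11a^2b^2-2b^4$, so it is indefinite for every $v\neq0$. By
compactness both properties hold for every $f$ near $f_0$.

Write such an $f$ as $\sum c_i\ell_i^4$. Then $q^2f=24\sum c_i\,q(\ell_i)^2$,
where $q(\ell_i)$ is the value of the polynomial $q$ at the coefficients of
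$\ell_i$. So at least five $c_i$ are positive. If only $c_1$ could be negative,
we would choose $v\ne0$ in the plane $z=0$ with $\ell_1(v)=0$, and
$\partial_v^2f=12\sum c_i\ell_i(v)^2\ell_i^2$ would be semidefinite. So at least
two $c_i$ are negative.
\end{proof}

By (A), \eqref{eq:P} and Theorem \ref{thm:typical}, both $6$ and $7$ are
typical.

\subsection{The upper bound}

Let $h$ be a ternary quadratic form. After a linear change of $x,y$ we have
$h=ax^2+by^2+zm$ with $m$ linear, and then
\[
z^2h=\frac{a(z+\varepsilon x)^4+b(z+\varepsilon y)^4}{6\varepsilon^2}
+z^3m_\varepsilon+O(\varepsilon)
\]
for suitable linear forms $m_\varepsilon$. By \eqref{eq:tangent}, $z^2h\in B_4$.
Lemma \ref{lem:plane} now gives, for any quartic $f$ and $k\le4$,
\begin{equation}\label{eq:k+4}
\partial_{u_1}\cdots\partial_{u_k}f=0\ \text{ with $u_1,\dots,u_k$ nonzero and
in one plane}\quad\Longrightarrow\quad f\in B_{k+4}.
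\end{equation}
The bound $8$ of \cite{BBO} is immediate: take any nonzero $u_1,u_2,u_3$ in a
plane, and let $u_4\neq0$ be a zero in that plane of the linear form
$\partial_{u_1}\partial_{u_2}\partial_{u_3}f$.

The next proposition is needed only for the improvement to $7$. With
\eqref{eq:k+4}, it completes the proof of Theorem \ref{thm:forms}(3).

\begin{prop}\label{prop:three}
For every real ternary quartic $f$ there are nonzero real vectors $u_1,u_2,u_3$
in one plane with $\partial_{u_1}\partial_{u_2}\partial_{u_3}f=0$.
\end{prop}

\begin{proof}
Suppose not. Then $\partial_u\partial_v^2f\neq0$ for all $u,v\ne0$, that is, the
Hessian matrix of $f$ is invertible at every $v\neq0$. By Euler's identity
$\nabla f(v)\ne0$, and by homogeneity $\nabla f/|\nabla f|$ is a local
diffeomorphism from the unit sphere to itself. It is thus a covering, hence a
bijection. It is also odd, so
\begin{equation}\label{eq:inj}
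\text{linearly independent vectors $v,w$ have linearly independent gradients.}
\end{equation}

For a plane $L\subset\RR^3$, view $S^3L$ as the space of cubic differential
operators along $L$, and put $K_L=\{D\in S^3L: Df=0\}$. This is the kernel of a
map from a $4$-dimensional space to the $3$-dimensional space of linear forms,
so $K_L\neq0$. By assumption no nonzero element of $K_L$ has three real linear
factors. Each is therefore of the form $q\,\partial_u$ with $u\in L$ and
$q\in S^2L$ definite.

We claim that $\dim K_L=1$. Otherwise the image of $S^3L$ has dimension at most
two. It contains $\partial_v^3f=6\langle\nabla f(v),\cdot\,\rangle$ for all
$v\in L$, so these gradients lie in a plane $W$. Choose $0\ne u\in W\cap L$.
Having dimension at least two, $K_L$ meets the hyperplane
$S^2L\cdot\partial_u$ nontrivially. So $q\,\partial_uf=0$ for a definite $q$. In
suitable coordinates on $L$ the binary cubic $\partial_uf|_L$ is then harmonic,
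and so it vanishes on three distinct lines. Along these lines $\nabla f$ lies in
the one-dimensional space $W\cap u^\perp$, contrary to \eqref{eq:inj}.

Thus $K_L$ is a line depending continuously on $L$. Its generator has exactly
one real linear factor $\partial_u$, which is simple, so the line
$\RR u\subset L$ depends continuously on $L$ too. Letting $L$ run through the
tangent planes of the unit sphere, we obtain a continuous tangent line field.
The sphere is simply connected, so this field is spanned by a continuous unit
vector field. This contradicts the hairy ball theorem.
\end{proof}

\section{Ternary Quintics}\label{sec:quintics}

\begin{proof}[Proof of Theorem \ref{thm:forms}(4)]
By (A) and Lemma \ref{lem:conj}, it remains to show that
$f=\ell^5+g_1+g_2+g_3$ lies in $B_{10}$, where each $g_i$ is a quintic in a
$2$-dimensional space of linear forms. After a perturbation these three spaces
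have no nonzero element in common. They are then $\langle x,y\rangle$,
$\langle y,z\rangle$ and $\langle z,x\rangle$ for some basis $x,y,z$.

Modulo the ideal $(x^4,y^4,z^4)$ we have $g_1\equiv10ax^3y^2+10bx^2y^3$. Perturb
$g_1$ so that $ab\ne0$. Then
\[
g_1\equiv\frac{(ax+by)^5}{a^2b^2},
\]
and $g_2,g_3$ are congruent to powers in the same way. Hence
\[
f=(\text{a sum of four powers})+x^4m_1+y^4m_2+z^4m_3
\]
with $m_i$ linear, and $f\in B_{4+2+2+2}$ by \eqref{eq:tangent}.
\end{proof}

We do not know whether $9$ or $10$ is a typical rank of ternary quintics.

\end{document}
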